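\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\mm{\mathfrak{m}}
\def\limone{\varprojlim\nolimits^1}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Nested Balls and Divisors on Fargues--Fontaine Annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We extend Lazard's theorem on functions with prescribed zeros to the period
rings $B_I$ of Fargues and Fontaine: over a spherically complete perfect
field, all of these rings are B\'ezout domains. Over an arbitrary complete
perfect field we compute the obstruction, and determine exactly when $B_I$ is
a B\'ezout domain. The ring $B$ attached to the tilt of $\CC_p$ is not one.
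\end{abstract}

\section{Introduction}

Lazard \cite{laz} proved that over a spherically complete field, every divisor
on a disc or an annulus is the divisor of an analytic function. Equivalently,
the analytic functions form a B\'ezout domain: every finitely generated ideal
is principal. To a complete perfect field $F$ of characteristic $p$ and an
interval $I \subseteq (0,1)$, Fargues and Fontaine \cite{ffd, ff} attached a
ring $B_I$ of characteristic zero, whose elements behave like holomorphic
functions of the variable $p$ on an annulus $Y_I$. Their curve is built from
the ring $B = B_{(0,1)}$. They carried over much of Lazard's theory, but left
open the analogue of his theorem for zeros which accumulate at a boundary
circle (see \cite[\S 3]{ffd}). Here we prove that analogue for every $I$.
We also compute the Picard group of $Y_I$ for every $F$, and so obtain a
necessary and sufficient condition. For example, $B$ is a B\'ezout domain if
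and only if every nested sequence of balls in $F$ with radii decreasing to $1$
has a common point. This fails for the tilt of $\CC_p$, and it is strictly
weaker than spherical completeness.

The two ends of the annulus need different arguments. At the outer end, the
problem reduces to one about Witt vectors, which can be solved one
Teichm\"uller digit at a time. At the inner end, infinitely many negative
powers of $p$ occur, and each digit receives carries from infinitely many
others. There we show that the carries are too small to affect the Picard
group. In fact, whenever $\sup I < 1$, the Picard group of $Y_I$ is isomorphic
to that of the ordinary annulus over $F$.

Section~\ref{sec:fun} introduces the rings $B_I$ and translates the problem
into one about line bundles. Section~\ref{sec:balls} relates nested balls to
cocycles of units. The theorems are stated and proved in
Section~\ref{sec:pic}.

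\section{Holomorphic functions of $p$} \label{sec:fun}

We begin with what is known. In equal characteristic, the role of spherical
completeness was found by Lazard \cite{laz}; for a cohomological treatment of
such questions, see van der Put \cite{vdp}. In mixed characteristic, $B_I$ is a
principal ideal domain when $I$ is compact \cite{ff, noeth}. It is a B\'ezout
domain when $I = (0,r]$, by work of Kedlaya \cite{slope} and of Fargues and
Fontaine \cite{ff}. In that case the zeros accumulate only at the origin,
Weierstrass products converge, and no hypothesis on $F$ is needed. The closest
result involving a boundary circle is due to Wang \cite{wang}: if $F$ has value
group $\RR$, then $F$ is spherically complete if and only if $W(\OO_F)$ is
coherent, if and only if $W(\OO_F)$ has greatest common divisors. That theorem
concerns bounded functions on the whole disc. We allow arbitrary divisors,
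annuli and value groups.

Let $E$ be a complete discretely valued field with uniformizer $\pi$ and finite
residue field $\FF_q$. The main example is $E = \QQ_p$, but we also use
$E = \FF_q((T))$. Let $F \supseteq \FF_q$ be a perfect field, complete for a
nontrivial nonarchimedean absolute value, with valuation ring $\OO_F$ and
maximal ideal $\mm_F$. Put $W = W(F) \otimes_{W(\FF_q)} \OO_E$ if $E$ has
characteristic $0$, and $W = F[[\pi]]$ otherwise. Each $x \in W[1/\pi]$ has a
unique expansion $\sum_{i \gg -\infty} [x_i]\pi^i$, with brackets denoting
Teichm\"uller lifts. We call the $x_i \in F$ the \emph{digits} of $x$, and put
\[
|x|_\rho = \sup_i |x_i| \rho^i \qquad (0 < \rho < 1).
\]
The elements with bounded digits form a ring $B^b$, on which each
$|\cdot|_\rho$ is a multiplicative ultrametric norm \cite[Lemma~2.3]{noeth}.
By truncating modulo powers of $\pi$, we see that $|\cdot|_\rho$ is ultrametric
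and submultiplicative on all of $W$ (where it may be infinite), and that its
closed balls are $\pi$-adically closed. Carries are controlled by the estimate
\begin{equation} \label{carry}
\Bigl| \sum_j \pm[a_j] - \bigl[\sum_j \pm a_j\bigr] \Bigr|_\rho
\leq \rho \max_j |a_j|
\end{equation}
for finite sums. Indeed, after rescaling we may assume that $\max_j |a_j| = 1$,
and then the difference is a multiple of $\pi$ with digits in $\OO_F$.

For a compact interval $J = [s,r] \subset (0,1)$, let $B_J$ be the completion
of $B^b$ for the norm
\[
|x|_J = \max(|x|_s, |x|_r) = \max_{\rho \in J} |x|_\rho.
\]
The finite sums $\sum [x_i]\pi^i$ are dense in $B_J$. As an auxiliary ring, we
let $B_{[0,r]}$ be the completion of $B^b \cap W$ for
$|\cdot|_{[0,r]} = |\cdot|_r$; it consists of the $x \in W$ with
$|x_i| r^i \to 0$ \cite[Definition~2.4]{noeth}. In both cases
\[
U_J = \{ u \in B_J : |u-1|_J < 1 \}
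\]
is a group. We quote three facts about compact intervals
$J' \subseteq J \subset (0,1)$.
\begin{enumerate}
\item[(i)] The ring $B_J$ is a principal ideal domain
\cite[Th\'eor\`emes~2.5.1 and~3.5.1]{ff}.
\item[(ii)] The restriction map $B_J \to B_{J'}$ is injective
\cite[Corollary~4.6]{noeth}.
\item[(iii)] Every unit of $B_J$ has the form $[a]\pi^k u$ with
$a \in F^\times$, $k \in \ZZ$ and $u \in U_J$
\cite[Lemma~4.8 and its proof]{noeth}.
\end{enumerate}

Now let $I \subseteq (0,1)$ be an interval, with endpoints $\tau < \sigma$.
We write $I$ as an increasing union of intervals $J_n = [s_n, r_n]$ for
$n \geq 1$, with $s_1 < r_1$. We always take $s_n = \tau$ if $\tau \in I$, and
take $s_n$ strictly decreasing otherwise; likewise, $r_n$ is constant or
strictly increasing. Put
\[
B_I = \varprojlim B_{J_n}.
\]
A \emph{vector bundle} on $Y_I$ is a sequence of finite free
$B_{J_n}$-modules $M_n$ with isomorphisms
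$M_{n+1} \otimes B_{J_n} \cong M_n$. We write $\Pic(Y_I)$ for the group of
isomorphism classes of bundles of rank one. An (effective) \emph{divisor} is a
sequence of nonzero ideals $D_n \subseteq B_{J_n}$ with
$D_{n+1}B_{J_n} = D_n$. It is a line bundle, which is trivial exactly when the
divisor is \emph{principal}, that is, when a single element of $B_I$ generates
every $D_n$. None of these notions depends on the choice of the $J_n$. When
$E = \FF_q((T))$, they are the usual notions for the annulus $|T| \in I$
over $F$.

We will use the Mittag-Leffler theorem in the following form
\cite[II.3.5]{bou}: an inverse sequence of nonempty complete metric spaces,
whose transition maps are uniformly continuous and have dense image, has
nonempty limit. The next proposition follows from it by the arguments familiar
for Stein curves.

\begin{prop} \label{equiv}
Every nonzero vector bundle on $Y_I$ is the direct sum of a line bundle and a
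trivial bundle. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $B_I$ is a B\'ezout domain;
\item[(b)] every divisor on $Y_I$ is principal;
\item[(c)] every vector bundle on $Y_I$ is trivial;
\item[(d)] $\Pic(Y_I) = 0$.
\end{enumerate}
\end{prop}
\begin{proof}
For $d \geq 2$, the unimodular vectors are dense in $B_J^d$. Indeed, given
$(f_1, \dots, f_d)$, we may first perturb it so that $f_1 \neq 0$. Each of the
finitely many maximal ideals containing $f_1$ contains $f_2 + \pi^k$ for at
most one $k$, because $\pi^k - \pi^l \in E^\times$ for $k \neq l$. Thus $f_1$
and $f_2 + \pi^k$ generate the unit ideal for all large $k$.

Let $M = (M_n)$ have rank at least $2$, and consider the nonempty closed sets
\[
X_n = \{ (v, \ell) \in M_n \times M_n^\vee : \ell(v) = 1 \}.
\]
We claim that $X_{n+1}$ has dense image in $X_n$. Given $(v,\ell) \in X_n$,
choose a unimodular $v' \in M_{n+1}$ whose image is close to $v$, and choose
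$\mu \in M_{n+1}^\vee$ with $\mu(v') = 1$. Then $\ell_1 = \ell/\ell(v')$ is
defined and close to $\ell$. For any $\ell' \in M_{n+1}^\vee$, the pair
\[
(v', \ \ell' + (1 - \ell'(v'))\mu)
\]
lies in $X_{n+1}$, and its image tends to $(v', \ell_1)$ as the image of
$\ell'$ tends to $\ell_1$. This proves the claim. An element of
$\varprojlim X_n$ splits off a trivial line bundle from $M$, so the first
assertion follows by induction on the rank. In particular, (c) and (d) are
equivalent.

Let $L$ be a line bundle, and apply the above to $L \oplus L$. We obtain global
sections $v_1, v_2$ of $L$ and $\ell_1, \ell_2$ of $L^\vee$ with
$\ell_1(v_1) + \ell_2(v_2) = 1$. The sections $v_1, v_2$ generate each $L_n$.
We may assume $\ell_1 \neq 0$, and then by (ii), $\ell_1$ identifies $L$ with
the divisor generated by the elements $\ell_1(v_1), \ell_1(v_2)$ of $B_I$.
Hence each of (a) and (b) implies (d). Clearly (d) implies (b).

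Finally, assume (b), and take $f, g \in B_I$ not both zero. Let $h \in B_I$
generate the divisor $(fB_{J_n} + gB_{J_n})_n$. Then $f/h$ and $g/h$ lie in
$B_I$. The solutions $(a,b) \in B_{J_n}^2$ of $af + bg = h$ form a closed coset
of $B_{J_n} \cdot (g/h, -f/h)$, so the solutions for $n+1$ are dense among
those for $n$. By the Mittag-Leffler theorem there is a solution in $B_I^2$.
Thus $fB_I + gB_I = hB_I$, which proves (a).
\end{proof}

\section{Nested balls} \label{sec:balls}

For an inverse sequence of abelian groups $C_n$, the group $\limone C_n$ is the
cokernel of the map
\[
\delta: \prod_n C_n \to \prod_n C_n, \qquad \delta(v)_n = v_n/v_{n+1}
\]
(or $v_n - v_{n+1}$ in additive notation). We call the elements of
$\prod_n C_n$ \emph{cocycles}. Recall that $\limone$ vanishes on constant
sequences, that it takes the same value on two interleaved sequences, and that
a short exact sequence of inverse sequences gives a six-term exact sequence of
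the groups $\varprojlim$ and $\limone$.

For $c > 0$, put $F_{\leq c} = \{a \in F : |a| \leq c\}$. Choose real numbers
$c_n$ decreasing strictly to $c$, and define
\[
H(c) = \limone F_{\leq c_n}.
\]
By interleaving, this group does not depend on the $c_n$. Multiplication by
$a \in F^\times$ identifies $H(c)$ with $H(|a|c)$.

\begin{lemma} \label{balls}
We have $H(c) = 0$ if and only if every nested sequence of closed balls in $F$
with radii decreasing to $c$ has a common point. In particular, $F$ is
spherically complete if and only if $H(c) = 0$ for all $c > 0$.
\end{lemma}
\begin{proof}
Given a cocycle $(a_n)$, put $z_n = a_1 + \cdots + a_{n-1}$. The balls
$z_n + F_{\leq c_n}$ are nested, and every nested sequence with these radii
arises in this way, up to translation. The equations $a_n = b_n - b_{n+1}$ say
that $z_n + b_n$ is independent of $n$. They therefore have a solution with
$|b_n| \leq c_n$ exactly when the balls have a common point. For the last
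assertion, note that balls with radii tending to $0$ have a common point
because $F$ is complete.
\end{proof}

Line bundles are also described by cocycles.

\begin{lemma} \label{units}
We have $\Pic(Y_I) \cong \limone U_{J_n}$.
\end{lemma}
\begin{proof}
Given a line bundle $(L_n)$, choose generators $e_n$ and write
$e_{n+1} = u_n e_n$ in $L_n$. Changing the generators multiplies $(u_n)$ by an
arbitrary element of the image of $\delta$. Hence
$\Pic(Y_I) = \limone B_{J_n}^\times$.

If $[a]\pi^k \in U_{J_n}$, then $|a|\rho^k = 1$ for all $\rho \in J_n$, so
$k = 0$; the zeroth digit then gives $a \in 1 + \mm_F$. Conversely,
$[1 + \mm_F] \subseteq U_{J_n}$ by (\ref{carry}). By (iii), the quotients
$B_{J_n}^\times/U_{J_n}$ therefore form a constant sequence, and
$\varprojlim B_{J_n}^\times$ surjects onto its limit. Now apply the six-term
sequence.
\end{proof}

The following factorization will allow us to treat the ends of $I$ separately.

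\begin{lemma} \label{factor}
Fix $m \in (0,1)$. For $0 \leq s \leq m \leq r < 1$, the sequence
\[
1 \to U_{[s,r]} \to U_{[s,m]} \times U_{[m,r]}
\xrightarrow{(u,v) \mapsto u/v} U_{[m,m]} \to 1
\]
is exact. Each element of $U_{[m,m]}$ has preimages which are compatible with
restriction as $s$ and $r$ vary.
\end{lemma}
\begin{proof}
For $y \in B^b$, write $y = y_+ + y_-$, where $y_+$ collects the terms
$[y_i]\pi^i$ with $i \geq 0$ and $y_-$ those with $i < 0$. Then
\begin{equation} \label{split}
|y_+|_{[s,m]} \leq |y|_m, \qquad |y_-|_{[m,r]} \leq |y|_m.
\end{equation}
Put $R = B^b$ if $s > 0$, and $R = B^b \cap W$ if $s = 0$. Consider the exact
sequence
\[
0 \to R \to R \oplus B^b \to B^b \to 0
\]
given by the diagonal and the difference. Equip its terms with the norms
$|\cdot|_{[s,r]}$, $\max(|\cdot|_{[s,m]}, |\cdot|_{[m,r]})$ and $|\cdot|_m$.
The first map is an isometry, and by (\ref{split}) the last term carries the
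quotient norm. The sequence therefore stays exact after completion. So
$B_{[s,r]}$ is isometric to the fiber product of $B_{[s,m]}$ and $B_{[m,r]}$
over $B_{[m,m]}$, which gives exactness on the left and in the middle.

Now take $u \in U_{[m,m]}$ with $|u-1|_m \leq c$, where $0 < c < 1$. Choose
$y \in B^b$ with $|u - 1 - y|_m \leq c^2$. Then $|y|_m \leq c$, and
\[
u = (1+y_+)(1+y_-)u' \qquad \text{with } |u'-1|_m \leq c^2.
\]
Repeat with $u'$ in place of $u$, and so on. By (\ref{split}), the product of
the factors $1+y_+$ converges in every $U_{[s,m]}$, and the product of the
factors $(1+y_-)^{-1}$ converges in every $U_{[m,r]}$. These products are the
required preimages.
\end{proof}

We can now see how the groups $H(c)$ enter. Call a decreasing filtration
$P = P_1 \supseteq P_2 \supseteq \cdots$ of an abelian group \emph{complete} if
the map $P \to \varprojlim P/P_i$ is bijective. In that case $P = 0$ if and only
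if $P_i/P_{i+1} = 0$ for all $i$.

\begin{lemma} \label{outer}
For $0 < m < \sigma \leq 1$, the group $\Pic(Y_{[m,\sigma)})$ has a complete
filtration whose $i$-th quotient is $H(\sigma^{-i})$, for $i = 1, 2, \dots$.
\end{lemma}
\begin{proof}
By Lemma~\ref{units}, and by the six-term sequence for Lemma~\ref{factor} with
$s=0$ and $r = r_n$, we have
\[
\Pic(Y_{[m,\sigma)}) \cong \limone U_{[m,r_n]} \cong \limone U_{[0,r_n]}.
\]
The group $U_{[0,r]}$ is the direct product of $[1+\mm_F]$, which does not
depend on $r$, and $V_r = U_{[0,r]} \cap (1 + \pi W)$. For $i \geq 1$, put
\[
G^i_r = \{ u \in 1 + \pi^i W : |u-1|_r \leq 1 \}.
\]
This set is closed under products and $\pi$-adic limits, and hence under
inverses, which are given by geometric series. We have
$V_r \subseteq G^1_r \subseteq V_{r'}$ whenever $r' < r$. So if we put
$P_i = \limone G^i_{r_n}$, then $\Pic(Y_{[m,\sigma)}) \cong P_1$ by
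interleaving.

Sending $u$ to the $i$-th digit of $u-1$ gives an exact sequence
\[
1 \to G^{i+1}_r \to G^i_r \to F_{\leq r^{-i}} \to 0.
\]
It stays exact after taking the limit over $r = r_n$, because an element $a$
with $|a| \leq \sigma^{-i}$ lifts to $1 + [a]\pi^i$. The six-term sequence thus
yields an exact sequence
\[
0 \to P_{i+1} \to P_i \to H(\sigma^{-i}) \to 0.
\]

It remains to check that the filtration is complete. If
$u^{(i)} \in \prod_n G^i_{r_n}$ for each $i$, then $\prod_{i \geq k} u^{(i)}$
converges $\pi$-adically, component by component, to an element of
$\prod_n G^k_{r_n}$. This shows that $P_1 \to \varprojlim P_1/P_i$ is
surjective. Next, suppose that the class of a cocycle $u^{(1)}$ lies in every
$P_i$. Since the maps $P_i \to P_1$ are injective, we can successively write
\[
u^{(i)} = \delta(v^{(i)})\, u^{(i+1)}, \qquad
v^{(i)} \in \prod_n G^i_{r_n}, \quad u^{(i+1)} \in \prod_n G^{i+1}_{r_n}.
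\]
Passing to the $\pi$-adic limit gives $u^{(1)} = \delta(\prod_i v^{(i)})$, which
proves injectivity.
\end{proof}

In mixed characteristic this proof has no mirror image at the inner end.
Carries raise the exponent of $\pi$, so the series $1 + \sum_{j \leq -i}
[x_j]\pi^j$ are not closed under multiplication.

\section{Picard groups} \label{sec:pic}

Let $Y'_I$ denote the space $Y_I$ for the same field $F$ and for
$E = \FF_q((T))$, that is, the ordinary annulus $|T| \in I$. We reach the inner
end by comparing $Y_I$ with $Y'_I$.

\begin{theorem} \label{compare}
If $\sigma = \sup I < 1$, then $\Pic(Y_I) \cong \Pic(Y'_I)$.
\end{theorem}

The main point is that cocycles which are uniformly close to $1$ are trivial,
whatever the field $F$. We prove this by solving an equation in characteristic
$p$, lifting the solution digit by digit, and iterating on the error. The same
technique is applied to roots of polynomials in \cite{closure}.

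\begin{lemma} \label{small}
Suppose $\sigma < 1$. If $u \in \prod_n U_{J_n}$ satisfies
$|u_n - 1|_{J_n} \leq \sigma$ for all $n$, then $u = \delta(v)$ for some
$v \in \prod_n U_{J_n}$.
\end{lemma}
\begin{proof}
Fix $\lambda > 1$ with $\lambda\sigma < 1$. Write $u_n = 1 + x_n$, and suppose
that $|x_n|_{J_n} \leq c$ for all $n$, where $0 < c \leq \sigma$. We first
construct $y_n \in B_{J_n}$ such that
\begin{equation} \label{step}
|y_n|_{J_n} \leq \lambda c, \qquad
|x_n - y_n + y_{n+1}|_{J_n} \leq \lambda\sigma c.
\end{equation}

Put $w_{n,i} = |\pi^i|_{J_n}$. This equals $s_n^i$ for $i < 0$ and $r_n^i$ for
$i \geq 0$, so it is nondecreasing in $n$. For each $n$, choose a finite sum
$\sum_i [a_{n,i}]\pi^i$ within distance $\sigma c$ of $x_n$. Then
$|a_{n,i}|\, w_{n,i} \leq c$. For each $i \in \ZZ$, choose $N_i$ as follows.
\begin{enumerate}
\item If $w_{n,i}$ is independent of $n$, take $N_i = 1$.
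\item If $w_{n,i}$ increases strictly to a finite limit, take $N_i \geq |i|$ so
large that this limit is at most $\lambda w_{N_i,i}$.
\item If $w_{n,i} \to \infty$, take $N_i = \infty$. In this case
$\sum_k a_{k,i}$ converges in $F$.
\end{enumerate}
Now put
\[
b_{n,i} = \sum_{k < N_i} a_{k,i} - \sum_{k < n} a_{k,i},
\]
so that $b_{n,i} - b_{n+1,i} = a_{n,i}$. If $n \leq N_i$, then $b_{n,i}$
involves only the $a_{k,i}$ with $k \geq n$, so $|b_{n,i}|\, w_{n,i} \leq c$.
If $n > N_i$, it involves only those with $k \geq N_i$, so
\[
|b_{n,i}|\, w_{n,i} \leq c\, w_{n,i}/w_{N_i,i} \leq \lambda c.
\]

For fixed $n$, we claim that $|b_{n,i}|\, w_{n,i} \to 0$ as $|i| \to \infty$.
Among the indices $i$ of the first kind, only finitely many have
$b_{n,i} \neq 0$. For the other indices, once $|i|$ is large we have $N_i > n$
and $a_{n,i} = 0$, so that
\[
|b_{n,i}|\, w_{n,i} \leq c\, w_{n,i}/w_{n+1,i}.
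\]
The right side tends to $0$ geometrically, because the relevant endpoints of
$J_n$ and $J_{n+1}$ are distinct. Hence $y_n = \sum_i [b_{n,i}]\pi^i$ converges
in $B_{J_n}$ and satisfies the first inequality in (\ref{step}). The second
follows because (\ref{carry}) gives
\[
\bigl| ([a_{n,i}] - [b_{n,i}] + [b_{n+1,i}])\pi^i \bigr|_{J_n}
\leq \lambda\sigma c
\]
for every $i$.

Put $v_n = 1 + y_n$, which lies in $U_{J_n}$ because $\lambda c < 1$. We have
\[
u_n v_{n+1} - v_n = (x_n - y_n + y_{n+1}) + x_n y_{n+1},
\]
and both terms on the right have norm at most $\lambda\sigma c$. Thus
$u = \delta(v)u'$ with $|u'_n - 1|_{J_n} \leq \lambda\sigma c$ for all $n$.
Start with $c = \sigma$ and repeat this step. Each repetition multiplies $c$ by
$\lambda\sigma < 1$, so the product of the successive $v_n$ converges in
$U_{J_n}$, and its image under $\delta$ is $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compare}]
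Let $Q_n$ be the quotient of $U_{J_n}$ by the subgroup of those $u$ with
$|u-1|_{J_n} \leq \sigma$. By Lemmas~\ref{units} and~\ref{small} and the
six-term sequence,
\[
\Pic(Y_I) \cong \limone Q_n.
\]
This holds for every $E$, so it suffices to describe the sequence $(Q_n)$
without reference to $E$.

For $J = J_n$, let $R_J$ be the ring of Laurent polynomials $f = \sum a_i T^i$
over $F$ whose norm $|f|_J = \max_{\rho \in J} \max_i |a_i|\rho^i$ is at most
$1$. The map $\sum a_i T^i \mapsto \sum [a_i]\pi^i$ preserves norms. By
(\ref{carry}), it respects sums and products in $R_J$ up to errors of norm at
most $\sigma$. Its image is dense in the unit ball of $B_J$. It therefore
induces a ring isomorphism
\[
R_J/\{f : |f|_J \leq \sigma\} \cong
\{x \in B_J : |x|_J \leq 1\}/\{x \in B_J : |x|_J \leq \sigma\},
\]
compatible with restriction. Under this isomorphism, $Q_n$ corresponds to the
group of classes of the elements $1+f$ with $|f|_J < 1$, and that group does not
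involve $E$.
\end{proof}

Combining the two ends, we obtain the Picard group of every annulus.

\begin{theorem} \label{picard}
Let $I \subseteq (0,1)$ be an interval with endpoints $\tau < \sigma$. Then
$\Pic(Y_I) \cong P^- \times P^+$, where the factors are as follows.
\begin{enumerate}
\item If $\sigma \in I$, then $P^+ = 0$. Otherwise $P^+$ has a complete
filtration with quotients $H(\sigma^{-1}), H(\sigma^{-2}), \dots$.
\item If $\tau \in I$ or $\tau = 0$, then $P^- = 0$. Otherwise $P^-$ has a
complete filtration with quotients $H(\tau), H(\tau^2), \dots$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $m$ with $s_1 < m < r_1$, and put
\[
P^- = \Pic(Y_{I \cap (0,m]}), \qquad P^+ = \Pic(Y_{I \cap [m,1)}).
\]
Lemma~\ref{units} and the six-term sequence for Lemma~\ref{factor} give
$\Pic(Y_I) \cong P^- \times P^+$. A compact interval has trivial Picard group
by (i). The first assertion is now Lemma~\ref{outer}.

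Suppose that $\tau \notin I$. By Theorem~\ref{compare}, we have
$P^- \cong \Pic(Y'_{(\tau,m]})$. If $\tau = 0$, this group vanishes, because on
the ordinary punctured disc $0 < |T| \leq m$ every divisor is that of a
convergent Weierstrass product in $1/T$ \cite{laz}. If $\tau > 0$, choose
$a \in F$ with $0 < |a| < \tau$. The substitution $T \mapsto a/T$ identifies
$Y'_{(\tau,m]}$ with $Y'_{[|a|/m,\, |a|/\tau)}$. Lemma~\ref{outer}, applied
with $E = \FF_q((T))$, then gives a complete filtration of $P^-$ with quotients
$H(\tau^i/|a|^i) \cong H(\tau^i)$.
\end{proof}

The analogue of Lazard's theorem follows, together with its converse.

\begin{theorem} \label{bezout}
The equivalent conditions of Proposition~\ref{equiv} hold if and only if both
of the following do:
\begin{enumerate}
\item either $\sigma \in I$, or $H(\sigma^{-i}) = 0$ for all $i \geq 1$;
\item either $\tau \in I \cup \{0\}$, or $H(\tau^i) = 0$ for all $i \geq 1$.
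\end{enumerate}
In particular, $B$ is a B\'ezout domain if and only if $H(1) = 0$, and $B_I$ is
a B\'ezout domain for every $I$ if and only if $F$ is spherically complete.
\end{theorem}
\begin{proof}
The criterion follows from Theorem~\ref{picard}, and the statement about $B$ is
the case $I = (0,1)$. If $F$ is spherically complete, the criterion always holds
by Lemma~\ref{balls}. If not, then $H(c) \neq 0$ for some $c > 0$. After
rescaling we may assume $c < 1$, and then the criterion fails for $I = (c,1)$.
\end{proof}

For many familiar fields, Theorem~\ref{bezout} shows that the intervals treated
in earlier work are the only ones for which $B_I$ is a B\'ezout domain. Suppose
that $F$ has a dense sequence $z_1, z_2, \dots$, as the tilt of $\CC_p$ does,
and let $c_n$ decrease strictly to $c > 0$. Since $F$ is perfect, its value
group is dense, so each ball of radius $c_n$ contains two disjoint balls of
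radius $c_{n+1}$. We can therefore choose nested balls with these radii so that
the $(n+1)$-st misses $z_n$. Their intersection is open and contains no $z_n$,
so it is empty. Thus $H(c) \neq 0$ for all $c > 0$.

One can also write down a divisor which is not principal. Let $F$ be the
completed algebraic closure of $\FF_q((t))$, which is isomorphic to the tilt of
$\CC_p$, and view it inside the Hahn series field $\overline{\FF}_p((t^\QQ))$.
Then no element of $B$ has as its divisor the sum of the points
\[
\pi = [t], \quad \pi = [t^{1/2}], \quad \pi = [t^{1/3}], \quad \dots.
\]
To see this, choose the radii so that $r_n < |t^{1/n}| < r_{n+1}$. On $J_n$ the
divisor is generated by $\prod_{j<n} (1 - [t^{-1/j}]\pi)$, so its cocycle is
$(1 - [t^{-1/n}]\pi)_n$. The image of this cocycle in the first quotient $H(1)$
of Lemma~\ref{outer} is the class of $(-t^{-1/n})_n$. If that class vanished,
some $z \in F$ would satisfy $|z - \sum_{j<n} t^{-1/j}| \leq 1/r_n$ for all
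$n$. As $1/r_n > 1$, we could take $z$ algebraic over $\FF_q((t))$. The part of
$z$ with negative exponents would be $\sum_{j \geq 1} t^{-1/j}$. But then $z$
would have infinitely many images under the automorphisms
$t^\gamma \mapsto \chi(\gamma)t^\gamma$, where $\chi$ runs over the characters
$\QQ/\ZZ \to \overline{\FF}_p^\times$. These automorphisms fix $\FF_q((t))$, so
this is impossible.

On the other hand, $B$ can be a B\'ezout domain without $F$ being spherically
complete. Using a condition on supports due to Lampert \cite{lamp}, let $F$
consist of the series in $\FF_q((t^\QQ))$ whose support has no irrational
accumulation point. Among well-ordered subsets of $\QQ$, this condition is
preserved by finite unions, by sums, by multiplication by $p^{\pm 1}$, and by
passage to the semigroup generated by a set of positive numbers. Hence $F$ is a
perfect field. Consider nested balls in $F$ with centers $z_n$ and radii
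$|t|^{\gamma_n}$, where $\gamma_n$ increases strictly to $\gamma \leq \infty$.
There is a unique series supported below $\gamma$ which agrees with each $z_n$
below $\gamma_n$, and it lies in $F$ if $\gamma$ is rational or infinite. So
$F$ is complete and $H(1) = 0$. However, if the $\gamma_n$ are rational,
$\gamma$ is irrational and $z_n = \sum_{j<n} t^{\gamma_j}$, then the balls have
no common point in $F$.

Finally, Theorem~\ref{bezout} has a consequence for bounded functions, which
complements \cite{wang} by allowing any value group: if $H(1) = 0$, then any
two nonzero elements $f, g$ of $B^b$ have a greatest common divisor. We use the
fact that $x \in B$ lies in $B^b$ if and only if there are constants $C, N$
with $|x|_\rho \leq C\rho^{-N}$ for all $\rho \in (0,1)$ \cite[\S 1.10]{ff}.
For nonzero $y \in B$, the function $\log |y|_\rho$ is finite and convex in
$\log \rho$, so it is bounded below by an affine function of $\log \rho$. Hence
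$xy \in B^b$ implies $x \in B^b$. Now let $h$ generate $fB + gB$. By what we
have just shown, $h$, $f/h$ and $g/h$ all lie in $B^b$. Any common divisor $d$
of $f$ and $g$ in $B^b$ divides $h$ in $B$, and then $h/d \in B^b$ as well.
Thus $h$ is a greatest common divisor of $f$ and $g$.

\end{document}
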